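\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bnd}{\mathsf{Bnd}}
\newcommand{\PTIME}{\mathsf{PTIME}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\EEXP}{\mathsf{2EXPTIME}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Bounding Games over Groups of Polynomial Growth]
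{Bounding Games over Groups of Polynomial Growth are in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a bounding game, two players build an infinite path in a graph labelled
by group elements, and Player~1 tries to keep the product of the labels in a
finite set. Over $\Z^d$, these games underlie the pseudo-polynomial
algorithms for multi-dimensional energy games (Jurdzi\'nski, Lazi\'c, and
Schmitz, 2015). We prove that they can be solved in polynomial time over
every group of polynomial growth. For integer matrices this is the exact
frontier: they are $\coNP$-hard over every other finitely generated subgroup
of $\GL(d,\Z)$. Over unitriangular matrices of arbitrary dimension, Player~2
has positional winning strategies and the games are $\coNP$-complete. Over a
fixed metabelian group they are undecidable.

\smallskip\noindent\textsc{Key Words.} Bounding game, energy game, nilpotent
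group, positional strategy, Identity Problem
\end{abstract}
\maketitle

\section{Introduction}

\subsubsection*{Bounding Games\nopunct} ask whether a controller, Player~1,
can keep the accumulated effect of an infinite interaction within a finite
set, whatever her opponent does. Jurdzi\'nski, Lazi\'c, and
Schmitz~\cite{JLS} introduced them for effects in $\Z^d$ and proved a
\emph{small hypercube property}: in fixed dimension, if Player~1 wins, then
she wins within a pseudo-polynomial bound. This settled the complexity of
multi-dimensional energy games. Together with Colcombet, they later used the
same games to answer their question about parity conditions~\cite{CJLS}.

Effects in $\Z^d$ only add constants to counters. Once registers can be
added to one another, effects become matrices and no longer commute. The
bounding condition then says that the registers stay bounded from every
initial valuation. The known arguments do not survive this change, because
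they recover the current value from the \emph{number} of times each cycle
has been played. Other ways of enriching counters tend to be undecidable:
this happens when a stack is combined with a single energy
level~\cite{AAHMKT}. Sa\u{g}lam and Zetzsche~\cite{SZ} classify energy-like
games for storage given by graph monoids, but their condition,
right-invertibility of the product, is vacuous in a group.

Even without an opponent, matrices are difficult. On a single Player~1
vertex, the bounding game is the \emph{Identity Problem}: is some non-empty
product of the given elements equal to~$1$? This is undecidable in
$\mathrm{SL}(4,\Z)$~\cite{BP}. For nilpotent groups it was solved only
recently, by Dong~\cite{Dong1} up to class ten, and by
Shafrir~\cite{Shafrir} and Bodart, Ciobanu, and Metcalfe~\cite{BCM} in
general. It is also decidable in metabelian groups~\cite{Dong2} and in
virtually solvable matrix groups over the algebraic numbers~\cite{BD}. For
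two players, we know of no earlier decidability result even for the
Heisenberg group of $3\times3$ unitriangular matrices.

\subsubsection*{Contributions.}
We show that the tractability of bounding games is governed by the growth of
the group.
\begin{itemize}
\item Over every finitely generated group of polynomial growth, bounding
games are in $\PTIME$ (Corollary~\ref{cor:growth}). Over every other
finitely generated group of invertible integer matrices, they are
$\coNP$-hard (Theorem~\ref{th:hard}).
\item Over unitriangular integer matrices written in binary, Player~2 has
positional winning strategies (Theorem~\ref{th:main}). The games are in
pseudo-polynomial time in fixed dimension, and $\coNP$-complete in general.
\item Energy and parity conditions can be added without leaving the
complexity classes known in the commutative case
(Corollary~\ref{cor:energy}).
\item Over $(\Z\wr\Z^2)\times\Z$, which is metabelian and so has a decidable
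Identity Problem, bounding games are undecidable
(Proposition~\ref{pr:undec}).
\end{itemize}

\subsubsection*{Overview.}
From~\cite{JLS} we take the idea that Player~1 should combine strategies
that each avoid one \emph{perfect half-space}. In a nilpotent group, perfect
half-spaces become positive cones of left-invariant orders
(Section~\ref{sec:phs}); orders are also the tool of~\cite{BCM} for one
player. The main new ingredient is a solution of the \emph{steering game}
(Section~\ref{sec:steer}), in which avoiding half-spaces is Player~1's only
power. She controls the quotients of the lower central series one after the
other. Once she controls the first few, she can follow a commutator of length
$O(m)$, which moves her by at least order $m^2$ in the next quotient, while
her opponent only causes an error of order~$m$ there. Correcting by
commutators, level by level, is classical in motion planning without an
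opponent~\cite{LS}, and we choose the direction of each correction by
Blackwell's rule~\cite{Blackwell}.

Section~\ref{sec:games} defines the games, and Section~\ref{sec:upper}
states the main theorem and derives the upper bounds. The theorem is proved
from the steering game in Section~\ref{sec:strat}, and the lower bounds are
in Section~\ref{sec:lower}. A lemma of linear algebra is deferred to
Appendix~\ref{app}.

\section{Group-Labelled Games}\label{sec:games}

\subsection{Game Graphs}
A \emph{game graph} over a group $G$ is a pair $(V,E)$. The finite set
$V=V_1\uplus V_2$ consists of the vertices of Player~1 (she) and Player~2
(he), and $E\subseteq V\times G\times V$ is a finite set of labelled edges,
at least one of which leaves each vertex.

\subsubsection{Paths and Cycles.}
A \emph{path} $\gamma$ is a finite sequence of consecutive edges. Its
\emph{label} $\ell(\gamma)$ is the product of their labels from left to
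right. A \emph{cycle} is a non-empty path, not necessarily simple, that ends
where it starts. It is \emph{neutral} if its label is~$1$.

\subsubsection{Plays and Strategies.}
A \emph{play} is an infinite sequence of consecutive edges. A
\emph{strategy} for a player assigns an outgoing edge to every path that
ends in one of that player's vertices. It is \emph{positional} if the edge
depends only on this vertex. A positional strategy $\tau$ of Player~2
induces a graph $(V,E_\tau)$, in which his other edges are deleted.

\subsection{Bounding Games}
A play is \emph{bounded} if its prefixes have finitely many different
labels. Player~1 wins the bounded plays of the \emph{bounding game}, and
Player~2 wins the others. For a finitely generated group $G$, the problem
$\Bnd(G)$ asks whether Player~1 has a winning strategy from a given vertex,
when labels are given as words over a fixed finite symmetric generating set.

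A \emph{trap} is a family $S=(S_v)_{v\in V}$ of finite subsets of $G$ such
that, for all $v\in V$ and $s\in S_v$,
\begin{itemize}
\item if $v\in V_1$, then $sg\in S_{v'}$ for some edge $(v,g,v')$, and
\item if $v\in V_2$, then $sg\in S_{v'}$ for every edge $(v,g,v')$.
\end{itemize}
It \emph{covers} $v$ if $S_v\ne\emptyset$. Given $s\in S_v$, Player~1 can
\emph{follow $S$ from $s$}, that is, play from $v$ so that
$s\,\ell(\gamma)\in S_{v'}$ whenever the path $\gamma$ played so far ends
in~$v'$. Conversely, suppose that one of her strategies from $v$ keeps all
prefix labels of all plays in a single finite set. Then the labels with
which the vertices are reached form a trap covering~$v$.

\subsection{Unitriangular Groups}
Let $\UT(d,\Z)$ and $\UT(d,\R)$ be the groups of upper triangular $d\times
d$ matrices with ones on the diagonal. Note that $\Z^k$ embeds in
$\UT(k+1,\Z)$. Let $\fu$ be the space of strictly upper triangular real
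matrices. The series $\exp$ and $\log$ are finite sums, and are mutually
inverse bijections between $\fu$ and $\UT(d,\R)$.

\subsubsection{Norms.}
We view matrices as vectors of the Euclidean space $\R^{d\times d}$, with
inner product $\ip\cdot\cdot$ and norm $\|\cdot\|$. This norm is
submultiplicative. We write $\|E\|$ for the largest norm of a label.

\begin{proposition}\label{pr:norm}
Let $m,B\ge1$. A product of $m$ unitriangular matrices of norm at most $B$
has norm at most $(2mB)^d$. The inverse and the logarithm of such a matrix,
and the exponential of an element of $\fu$ of norm at most $B$, have norm at
most $(2B)^d$.
\end{proposition}
\begin{proof}
Write each unitriangular matrix as $1+X$ with $X\in\fu$ and expand. All
products of $d$ or more elements of $\fu$ vanish.
\end{proof}

\subsubsection{Growth.}
A finitely generated group has \emph{polynomial growth} if the number of
elements represented by words of length at most $m$ is bounded by a
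polynomial in~$m$. A group has a property \emph{virtually} if a subgroup of
finite index has it.

\begin{fact}[\cite{Gromov,Wolf,Segal}]\label{fact:gromov}
A finitely generated group has polynomial growth if and only if it is
virtually nilpotent. Every finitely generated nilpotent group is virtually
torsion-free, and if torsion-free, it embeds in some $\UT(d,\Z)$.
\end{fact}

\begin{example}\label{ex:area}
In $\UT(3,\Z)$, call $x$, $y$, $z$ the entries $(1,2)$, $(2,3)$, $(1,3)$.
Let $a$, $b$, $c$ be the matrices in which respectively $x$, $y$, $z$ is $1$
and the other two entries are~$0$. Then $c$ is central and
$[a^i,b^j]=c^{ij}$, where $[g,h]=ghg^{-1}h^{-1}$.

Consider a graph with two vertices in which the players alternate: he plays
$c^{W}$ or $c^{-W}$, and she plays one of $a^{\pm1},b^{\pm1}$. Her move
changes $z$ by at most $|x|$. Hence, if he always plays $c^W$, she must let
$|x|$ reach $W$, although she could keep $x$ and $y$ in $\{0,1\}$. She
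obtains a neutral cycle against this strategy by spelling out
$[a^{4W},b^{-4W}]$, and symmetrically against $c^{-W}$. By
Theorem~\ref{th:main} below, she wins.
\end{example}

\begin{example}\label{ex:sign}
Suppose that, in every round, Player~2 picks $a$ or $b$ at his only vertex,
and Player~1 plays the chosen element or its inverse. She defeats both of
his positional strategies, so by Theorem~\ref{th:main} she wins over
$\UT(3,\Z)$. If $a$ and $b$ generate a free group instead, he wins by
alternating between them.
\end{example}

\section{Complexity Upper Bounds}\label{sec:upper}

\subsection{Small Ball Property}
All our upper bounds follow from the next theorem and lemma, which are
proved in Section~\ref{sec:strat}.

\begin{theorem}\label{th:main}
There is a computable function $\kappa(d)=2^{O(d^3\log d)}$ such that the
following are equivalent for every game graph $(V,E)$ over $\UT(d,\Z)$ and
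every $v_0\in V$.
\begin{enumerate}
\item\label{i:win} Player~1 wins the bounding game from $v_0$.
\item\label{i:pos} For every positional strategy $\tau$ of Player~2, a
neutral cycle is reachable from $v_0$ in $(V,E_\tau)$.
\item\label{i:trap} Some trap covers $v_0$.
\item\label{i:small} Player~1 has a strategy from $v_0$ under which every
prefix label has norm at most $(2|V|\cdot\|E\|)^{\kappa(d)}$.
\end{enumerate}
If they fail, Player~2 has a positional winning strategy from $v_0$.
\end{theorem}

\begin{lemma}\label{lem:one}
Whether a neutral cycle is reachable from a given vertex in a graph labelled
by $\UT(d,\Z)$ can be decided in polynomial time, with $d$ part of the input
and entries in binary.
\end{lemma}

\begin{corollary}\label{cor:ut}
Bounding games over $\UT(d,\Z)$ can be solved in time
$(2|V|\cdot\|E\|)^{O(d^2\kappa(d))}$. With $d$ part of the input, deciding
whether Player~1 wins is $\coNP$-complete.
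\end{corollary}
\begin{proof}
Let $B$ be the bound in~(\ref{i:small}). That condition is a safety game on
at most $|V|(2B+1)^{d^2}$ positions, which is solved by computing an
attractor. To certify that~(\ref{i:pos}) fails, guess $\tau$ and apply
Lemma~\ref{lem:one}. Hardness holds already for commuting matrices;
see~\cite{VCDHRR} or Section~\ref{sub:free}.
\end{proof}

\begin{corollary}\label{cor:growth}
If $G$ has polynomial growth, then $\Bnd(G)$ is in $\PTIME$.
\end{corollary}
\begin{proof}
Subdivide the edges so that every label is a generator or~$1$. By
Fact~\ref{fact:gromov}, some subgroup $N$ of finite index embeds in some
$\UT(d,\Z)$. Let $T\ni1$ be a set of representatives of its right cosets.
For each edge $(v,g,v')$ and $t\in T$, write $tg=ht'$ with $h\in N$ and
$t'\in T$, and create an edge from $(v,t)$ to $(v',t')$ labelled~$h$. A path
from $(v_0,1)$ to $(v,t)$ with label $h$ corresponds to a path with label
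$ht$ in the original graph, so the two games have the same winner. The new
labels come from a fixed finite set, so Corollary~\ref{cor:ut} gives a
polynomial bound.
\end{proof}

\subsection{Adding Energy and Parity Conditions}
In an \emph{extended} game graph, every edge carries a matrix in
$\UT(d,\Z)$, a weight in $\Z^k$ that updates $k$ counters, and a priority in
$\{1,\dots,p\}$, where we may assume $p\le2|E|$. Here $\|E\|$ also bounds
the norms of the weights. Player~1 wins a play with \emph{initial credit}
$\mathbf b\in\N^k$ if its matrix part is bounded, the counters stay
non-negative when started at $\mathbf b$, and the largest priority seen
infinitely often is even. For $d=1$, these are the energy parity games
of~\cite{CJLS}.

\begin{corollary}\label{cor:energy}
On extended game graphs, deciding whether Player~1 wins with some initial
credit is $\coNP$-complete, and with a given initial credit it is
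$\EEXP$-complete. For fixed $d$, $k$, and $p$, both problems are in
pseudo-polynomial time.
\end{corollary}
\begin{proof}
The lower bounds hold for energy games~\cite{VCDHRR,CS}. For the upper
bounds we combine Theorem~\ref{th:main} with known reductions: the lossy
loops and the Rackoff-style induction of~\cite{JLS}, and the encoding of
priorities of~\cite{Jancar,CJLS}. Let $\Omega$ be the weaker objective in
which the counters need only be bounded from below.

\emph{Arbitrary credit.} Add a coordinate for each odd priority, decremented
by the edges of that priority. Redirect every edge of priority $q$ into $v$
to a new Player~1 vertex $(v,q)$. This vertex has an edge to $v$ with no
effect, a self-loop decrementing each of the $k$ counters, and, if $q$ is
even, a self-loop incrementing the coordinate of each odd $q'<q$. The result
is a game graph over a subgroup of $\UT(d+k+p+1,\Z)$.

A bounded play in it never stays at a new vertex forever, and erasing the
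new edges gives a play in $\Omega$. So if Player~1 wins this bounding game,
then by~(\ref{i:small}) she achieves $\Omega$ with no counter dropping by
more than $B_0=(2|V|\cdot\|E\|)^{\kappa'}$, where
$\kappa'=2^{(d+k+p)^{O(1)}}$. Conversely, suppose that she achieves
$\Omega$. Against any positional strategy, Dickson's Lemma finds in her play
a cycle with matrix label $1$, non-negative weight, and even largest
priority. Self-loops make this cycle neutral, so~(\ref{i:pos}) holds. Hence
the bounding game, $\Omega$, and winning with some credit are equivalent,
and Corollary~\ref{cor:ut} applies.

\emph{Given credit.} For $J\subseteq\{1,\dots,k\}$, let $W_J\subseteq
V\times\N^J$ be the set of configurations from which she can achieve
$\Omega$ while keeping the counters in $J$ non-negative. Rounding $\|E\|$ up
to an integer, put $B_{j+1}=B_j+(2(|V|B_j^k+2)\|E\|)^{\kappa'}$. We show by
induction that from $W_J$ she can also keep the other counters from dropping
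by more than $B_{|J|}$. The case $J=\emptyset$ is above, so let $|J|=j+1$.

If $\mathbf b(i)\ge B_j$ for some $i\in J$, then by induction $(v,\mathbf
b)$ is in $W_J$ if and only if its projection is in $W_{J\setminus\{i\}}$,
and the drop is then at most $B_j$. There are at most $|V|B_j^k$ other
configurations. Make them the vertices of an extended game graph, in which
an edge that leaves this set goes to a winning sink if its target is in
$W_J$, and to a losing sink otherwise. She achieves $\Omega$ in this graph
exactly from the configurations in $W_J$. She does so with drop at most
$B_{j+1}-B_j$, and on reaching the winning sink she continues with drop at
most~$B_j$. This completes the induction. It also decides membership in all
the sets $W_J$ by solving $2^k$ games, in total time
$(2|V|\cdot\|E\|)^{2^{(d+k+p)^{O(1)}}}$.
\end{proof}

\section{Perfect Half-Spaces in Nilpotent Groups}\label{sec:phs}

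\subsection{Definitions from Lie Theory}
A \emph{subalgebra} $\fh$ of $\fu$ is a real subspace closed under the
bracket $[X,Y]=XY-YX$. Its \emph{lower central series} is given by
$\fl_1=\fh$ and $\fl_{j+1}=[\fh,\fl_j]$, so that $\fl_d=0$. Let
$L_j=\exp\fl_j$, and let $U_j$ be the orthogonal complement of $\fl_{j+1}$
in $\fl_j$. For $g\in L_j$, let $\pi_j(g)$ be the orthogonal projection of
$\log g$ onto $U_j$. A \emph{character} of $\fh$ is a linear form $\varphi$
on $\fh$ that vanishes on $\fl_2$; its kernel is a subalgebra. We write
$\varphi(g)$ for $\varphi(\log g)$.

The following are standard consequences of nilpotency and of the
Baker--Campbell--Hausdorff formula; see for instance~\cite[Chapter~1]{CG}.

\begin{fact}\label{fact:lie}\leavevmode
\begin{enumerate}
\item[(a)] $L_1$ is a group, and each $L_j$ is a normal subgroup of it.
\item[(b)] The map $\pi_j\colon L_j\to(U_j,+)$ is a homomorphism with kernel
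$L_{j+1}$, and is invariant under conjugation by $L_1$. In particular,
characters are homomorphisms from $L_1$ to $(\R,+)$.
\item[(c)] For $g_1,\dots,g_j\in L_1$, the group commutator
$[g_1,[g_2,\dots,g_j]]$, nested to the right, lies in $L_j$. Its image under
$\pi_j$ is the projection of the bracket $[\log g_1,[\log g_2,\dots,\log
g_j]]$ onto $U_j$.
\item[(d)] Every proper subalgebra of $\fh$ lies in the kernel of a nonzero
character.
\end{enumerate}
\end{fact}

\subsection{Flags and Orders}
A \emph{partial flag} of $\fh$ is a sequence $F=(\varphi_1,\dots,\varphi_k)$
in which $\varphi_i$ is a nonzero character of $\fh_i$, where $\fh_1=\fh$
and $\fh_{i+1}=\ker\varphi_i$. It is a \emph{flag} if $k=\dim\fh$. Let
\[
P(F)=\bigcup_{i=1}^k\{g\in\exp\fh_i:\varphi_i(g)>0\},
\qquad K(F)=\exp\fh_{k+1}.
\]
When $F$ is a flag, we call $P(F)$ a \emph{perfect half-space}.

The group $\exp\fh$ is the disjoint union of $P(F)$, $K(F)$, and
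$P(F)^{-1}$. Moreover, $P(F)\cup K(F)$ is closed under products: consider
the first $\varphi_i$, if any, that is nonzero on one of the two factors.
Therefore
\[
g\le_F h\quad\Longleftrightarrow\quad g^{-1}h\in P(F)\cup K(F)
\]
defines a total preorder on $\exp\fh$. If $F'$ extends $F$, then
$P(F)\subseteq P(F')$, and $g\le_{F'}h$ implies $g\le_Fh$.

\begin{example}
In Example~\ref{ex:area}, the characters of $\fu$ are the linear
combinations of $x$ and~$y$. The entry $z$ is not additive on the whole
group, but it is additive on the subgroup where $x=0$. Thus $(x,\,z-y,\,y)$
is a flag, with perfect half-space
$\{x>0\}\cup\{x=0,\ z>y\}\cup\{x=0,\ z=y>0\}$. This set is not invariant
under conjugation.
\end{example}

\section{Steering Games}\label{sec:steer}

\subsection{Definition}
A \emph{steering game} $(\fh,\Sigma,\nu)$ is given by a subalgebra $\fh$ of
$\fu$, a finite set $\Sigma\subseteq\UT(d,\Z)\cap\exp\fh$ of \emph{letters},
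and a \emph{tolerance} $\nu\in\N$. In round $t=1,2,\dots$, Player~1
announces a flag $F_t$ of $\fh$, and Player~2 answers with a letter $g_t$. A
sequence of rounds is \emph{legal} if it obeys the following rule.
\begin{quote}
For every partial flag $F$ and every interval of rounds in which all the
announcements extend $F$, at most $\nu$ answers lie in $P(F)$.
\end{quote}
Every interval of a legal sequence is legal. If $g_t\notin P(F_t)$ for all
$t$, then the sequence is legal with $\nu=0$.

\begin{lemma}[Steering Lemma]\label{lem:steer}
Let $M\ge2$ bound $\nu$ and the norms of the letters. Player~1 has a
strategy under which every legal sequence of rounds satisfies
$\|g_1\cdots g_t\|\le M^{2^{O(d^3\log d)}}$ for all~$t$.
\end{lemma}

The rest of this section proves the lemma by induction on $\dim\fh$. The
case $\fh=0$ is trivial. We call a number, or the norm of a matrix,
\emph{small} if it is at most $M^c$ for an exponent $c$ that depends only
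on~$d$. By Proposition~\ref{pr:norm}, smallness is preserved by inverses,
logarithms, exponentials, and products with a small number of unitriangular
factors. We estimate the exponent at the end.

\subsection{Basic Strategies}

\subsubsection{Holding a Character.}
Let $\varphi$ be a nonzero character of $\fh$. To \emph{hold} $\varphi$,
Player~1 starts a fresh copy of the strategy given by the induction
hypothesis for $(\ker\varphi,\ \Sigma\cap\exp\ker\varphi,\ \nu)$. She
announces $(\varphi,F')$, where $F'$ is the current announcement of the
copy. She passes an answer $g$ to the copy if $\varphi(g)=0$; otherwise the
copy waits.

If the real rounds are legal, so are those of the copy. Indeed, an interval
in which the announcements of the copy extend $F$ comes from an interval in
which the real ones extend $(\varphi,F)$, and $P(F)\subseteq P(\varphi,F)$.
Hence:
\begin{equation}\label{eq:hold}
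\text{the product of the answers $g$ with $\varphi(g)=0$ is always small.}
\end{equation}
If $\log\Sigma$ generates a proper subalgebra of $\fh$, then by
Fact~\ref{fact:lie}(d) some nonzero character vanishes on $\Sigma$, and
holding it forever proves the lemma. From now on, we assume that
$\log\Sigma$ generates~$\fh$.

\subsubsection{Rounding Directions.}
Let $X_j$ be the set of brackets $[\log b_1,[\log b_2,\dots,\log b_j]]$ with
$b_1,\dots,b_j\in\Sigma$. In particular, $X_1=\log\Sigma$.

\begin{claim}\label{cl:round}
There is $\delta>0$, with $1/\delta$ small, such that for every $j<d$ and
every unit vector $\psi\in U_j$:
\begin{enumerate}
\item[(a)] some $X\in X_j$ satisfies $|\ip\psi X|\ge\delta$;
\item[(b)] if $j=1$, there is a nonzero character $\varphi$ such that every
letter $b$ with $\varphi(b)<0$ satisfies $\ip\psi{\pi_1(b)}\le-\delta$.
\end{enumerate}
\end{claim}
\begin{proof}
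The set $X_j\cup\dots\cup X_{d-1}$ spans $\fl_j$. Its elements are small,
and become integer matrices when multiplied by $(d!)^d$. So
Lemma~\ref{lem:round} provides $\delta$ and a nonzero $\varphi\in\fl_j$ such
that, for each of these elements $X$ with $\ip\varphi X\ne0$, the number
$\ip\psi X$ has the same sign and absolute value at least~$\delta$. Since
$\psi$ is orthogonal to $X_{j+1}\cup\dots\cup X_{d-1}$, so is $\varphi$.
Hence $\varphi$ is not orthogonal to all of $X_j$, which gives~(a). For
$j=1$, the form $\ip\varphi\cdot$ is a character as required in~(b).
\end{proof}

\subsection{Tracking and Pushing}
A \emph{routine} is a strategy of Player~1 together with a rule for stopping
after one or more rounds, such that in every legal sequence the product of
the answers received so far stays small. If it stops, this product is its
\emph{outcome}. A routine need not stop. Running a small number of routines
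in succession is again a routine. All the bounds below are uniform in the
parameters $e$, $a$, and $\psi$ of the routines.

We say that Player~1 \emph{tracks at level $j$} if there is a set
$D_j\subseteq L_1$ of small matrices, with $1\in D_j$, such that for all
$e\in D_j$ and $a\in\Sigma\cup\Sigma^{-1}\cup\{1\}$ she has a routine whose
every outcome $y$ satisfies
\begin{equation}\label{eq:track}
e\,y=a\,z\,e'\qquad\text{for some $z\in L_j$ and $e'\in D_j$.}
\end{equation}
Here $a$ is the step that she intends to make. The offsets $e$ and $e'$ do
not accumulate over time, and the error $z$, which may accumulate, is
confined to $L_j$. Since $z=a^{-1}eye'^{-1}$, there is a small number $Z_j$
with $\|\pi_j(z)\|\le Z_j$ in all instances of~\eqref{eq:track}.

She tracks at level~$1$: take $D_1=\{1\}$, announce any flag, and stop after
one round. The next claim lets her move in any direction at the level where
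the error lies.

\begin{claim}[Pushing]\label{cl:push}
Suppose that Player~1 tracks at level $j<d$, and let $Q=Z_j+1$. For all
$e\in D_j$ and all unit vectors $\psi\in U_j$, she has a routine whose every
outcome $y$ satisfies
\[
e\,y=z\,e'\qquad\text{for some $z\in L_j$ and $e'\in D_j$ with }
\ip\psi{\pi_j(z)}\le-Q.
\]
\end{claim}
\begin{proof}
\emph{Case $j=1$.} Here $e=e'=1$ and $z=y$. Let $\varphi$ be given by
Claim~\ref{cl:round}(b). Let $B$ be a small bound on the norms of the
logarithms of the letters and of the products in~\eqref{eq:hold}. She holds
$\varphi$ until she has received
\[
m=\nu+\lceil(Q+(\nu+1)B)/\delta\rceil
\]
answers $g$ with $\varphi(g)\ne0$.

At any time, the answers consist of at most $m$ such letters, separated by
at most $m+1$ blocks of letters on which $\varphi$ vanishes. The product of
a block is $h^{-1}h'$ for two of the products $h,h'$ in~\eqref{eq:hold}, so
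it is small. As $m$ is small, we have defined a routine.

Suppose that it stops. By legality, at most $\nu$ of the $m$ letters satisfy
$\varphi(g)>0$. Each of the others contributes at most $-\delta$ to
$\ip\psi{\pi_1(y)}$. Since $\pi_1$ is a homomorphism to a commutative group,
the letters with $\varphi(g)=0$ together contribute at most $B$,
by~\eqref{eq:hold}. Thus
$\ip\psi{\pi_1(y)}\le-(m-\nu)\delta+\nu B+B\le-Q$.

\emph{Case $j\ge2$.} Let $b_1,\dots,b_j$ be the letters in a bracket given
by Claim~\ref{cl:round}(a), and let $m=\lceil(2^dZ_j+Q)/\delta\rceil$. By
Fact~\ref{fact:lie}(c) and $\log b^m=m\log b$, for one choice of sign the
commutator
\[
w=[b_1^{\pm m},[b_2^m,\dots,b_j^m]]\in L_j
\]
satisfies $\ip\psi{\pi_j(w)}\le-\delta m^j\le-\delta m^2$. Spell it out as
$w=a_1\cdots a_n$ with $a_i\in\Sigma\cup\Sigma^{-1}$ and $n\le2^dm$.

Starting from $e_0=e$, she runs the tracking routines for $(e_{i-1},a_i)$ in
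succession, where the $i$th outcome satisfies $e_{i-1}y_i=a_iz_ie_i$. This
is a routine because $n$ is small. Its outcome $y=y_1\cdots y_n$ satisfies
$ey=ze_n$ with $z=a_1z_1\cdots a_nz_n$. Moving the $z_i$ to the right writes
$z$ as $w$ times a product of conjugates of $z_1,\dots,z_n$. By
Fact~\ref{fact:lie}(a) and~(b), $z\in L_j$ and
\[
\ip\psi{\pi_j(z)}=\ip\psi{\pi_j(w)}+\sum_{i=1}^n\ip\psi{\pi_j(z_i)}
\le-\delta m^2+2^dmZ_j\le-Q.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:step}
If Player~1 tracks at level $j<d$, then she tracks at level $j+1$.
\end{claim}
\begin{proof}
If $U_j=0$, then $L_j=L_{j+1}$ and there is nothing to do. Otherwise, let
$Y$ be a small bound on $Z_j+\|\pi_j(z)\|$ for all the elements
$z=eye'^{-1}$ in Claim~\ref{cl:push}. Put $R=Y^2/2+Y$ and
\[
D_{j+1}=\{\exp(x)\,e:x\in U_j,\ \|x\|\le R,\ e\in D_j\}.
\]
These matrices are small, and $1$ is among them.

Given $\exp(x)\,e\in D_{j+1}$ and $a$, choose a unit vector $\psi\in U_j$
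with $x=\|x\|\psi$. She runs the tracking routine for $(e,a)$, which gives
$ey_1=az_1e_1$, and then the pushing routine for $(e_1,\psi)$, which gives
$e_1y_2=z_2e_2$. Then
\[
\exp(x)\,e\,y_1y_2=a\,w\,e_2,\qquad\text{where }
w=(a^{-1}\exp(x)\,a)\,z_1z_2\in L_j.
\]
We have $\pi_j(w)=x+u$ for $u=\pi_j(z_1)+\pi_j(z_2)$. Moreover $\|u\|\le Y$
and $\ip\psi u\le Z_j-Q=-1$, so
\[
\|x+u\|^2\le\|x\|^2-2\|x\|+Y^2.
\]
If $\|x\|\ge Y^2/2$, this yields $\|x+u\|\le\|x\|\le R$. If not, then
$\|x+u\|\le R$ by the triangle inequality. Finally, $w=z\exp(x+u)$ for some
$z\in\ker\pi_j=L_{j+1}$. This is~\eqref{eq:track} at level $j+1$, with new
offset $\exp(x+u)\,e_2\in D_{j+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steer}]
By Claim~\ref{cl:step}, Player~1 tracks at level $d$, where $L_d=\{1\}$.
With $a=1$, equation~\eqref{eq:track} says that $ey\in D_d$. She starts from
$e=1$ and repeats these routines forever. The product of all the answers
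lies in $D_d$ whenever a routine stops, and differs from an element of $D_d$
by a small factor in between.

Each new bound in the proof is at most $B^{d^{O(1)}}$, where $B\ge M$ is the
largest bound obtained before it. There are $O(1)$ such steps for each level
$j<d$ and each value of $\dim\fh<d^2$. The final exponent is therefore
$d^{O(d^3)}$.
\end{proof}

\section{Winning Strategies}\label{sec:strat}

We now prove Theorem~\ref{th:main} and Lemma~\ref{lem:one}. A bounded play
visits some vertex twice with the same prefix label, so it contains a
neutral cycle. Hence a strategy $\tau$ that violates~(\ref{i:pos}) is
winning for Player~2. This gives the last sentence of the theorem and the
implication from (\ref{i:win}) to~(\ref{i:pos}). Clearly (\ref{i:small})
implies~(\ref{i:win}). Two implications remain.

\subsection{Positional Strategies Suffice for Player~2}
We use the usual induction that splits the edges leaving one vertex, as
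in~\cite{Kop}. For the bounding condition in a commutative group, Player~1
can simply interleave her strategies for the two halves. In general that can
produce an unbounded product, so we steer the interleaving.

\begin{lemma}
In Theorem~\ref{th:main}, (\ref{i:pos}) implies (\ref{i:trap}).
\end{lemma}
\begin{proof}
We use induction on $|E|$. If every Player~2 vertex has a single outgoing
edge, she can reach a neutral cycle and repeat it, which yields a trap.
Otherwise, take $u\in V_2$ with at least two outgoing edges, and split these
into two non-empty sets. Keeping only one set or only the other gives two
smaller game graphs, which both satisfy~(\ref{i:pos}). They therefore have
traps $S^1$ and $S^2$ covering $v_0$. If one of these does not cover $u$, it
is a trap of $(V,E)$. So assume that both cover~$u$.

She follows $S^1$ until the play reaches $u$. From then on, she treats each
excursion from $u$ to the next visit of $u$ as a round of the steering game
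$(\fu,\Sigma,0)$, where
\[
\Sigma=\{s^{-1}s':s,s'\in S^i_u,\ i\in\{1,2\}\}.
\]
Let $F$ be the flag prescribed by Lemma~\ref{lem:steer}, and suppose that
Player~2 leaves $u$ by an edge from the $i$th set. She follows $S^i$ from a
$\le_F$-greatest element $s$ of $S^i_u$. If the play returns to $u$, the
label of the excursion is $s^{-1}s'$ for some $s'\in S^i_u$, and she takes
it as the answer. It is outside $P(F)$ because $s'\le_Fs$, so the rounds are
legal.

By Lemma~\ref{lem:steer}, the products of the labels of completed excursions
lie in a finite set independent of the play. So do the labels of the
prefixes of the initial part and of each excursion, finished or not, since
she follows a trap there. Hence some trap of $(V,E)$ covers~$v_0$.
\end{proof}

\subsection{Small Strategies for Player~1}
The trap just obtained may be huge. We use it only to avoid perfect
half-spaces, a task for which its size is irrelevant. Cycles are removed as
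soon as they close, as in~\cite{JLS}. Since half-spaces are not invariant
under conjugation, both the cycles and the trap are carried back to $v_0$
along the remaining path.

\begin{lemma}
In Theorem~\ref{th:main}, (\ref{i:trap}) implies (\ref{i:small}).
\end{lemma}
\begin{proof}
Let $S$ be a trap covering $v_0$. For a path $\gamma$ from $v_0$ to $v$, put
$T(\gamma)=S_v\,\ell(\gamma)^{-1}$.

Player~1 remembers a path $\gamma$ from $v_0$ to the current vertex, with no
repeated vertex; initially it is empty. When an edge $e$ is played and
$\gamma e$ has no repeated vertex, she replaces $\gamma$ by $\gamma e$.
Otherwise $\gamma e=\gamma'C$ for a cycle $C$. She then replaces $\gamma$ by
$\gamma'$ and \emph{emits} the letter
\[
g=\ell(\gamma'C)\,\ell(\gamma')^{-1}.
\]
After $g_1,\dots,g_t$ have been emitted, the label of the play so far is
$g_1\cdots g_t\,\ell(\gamma)$. Let $\Sigma$ be the set of all possible
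letters. Each is a product of at most $2|V|$ edge labels and their inverses.

She runs the strategy of Lemma~\ref{lem:steer} for $(\fu,\Sigma,|V|)$, with
the emitted letters as answers. Round $t$ thus lasts until $g_t$ is emitted.
At a vertex $v\in V_1$ during this round, she picks $s\in S_v$ such that
$s\,\ell(\gamma)^{-1}$ is $\le_{F_t}$-greatest in $T(\gamma)$, and plays an
edge $(v,h,v')$ with $sh\in S_{v'}$. Every visited vertex is then covered
by~$S$. Moreover, whichever player picks the edge $e$,
\begin{equation}\label{eq:mono}
\text{a $\le_{F_t}$-greatest element of $T(\gamma)$ belongs to $T(\gamma e)$,}
\end{equation}
because $s\,\ell(\gamma)^{-1}=(sh)\,\ell(\gamma e)^{-1}$ when $e$ has
label~$h$.

We check that the rounds are legal. Consider an interval in which all the
announcements extend $F$. The path remembered at its start has fewer than
$|V|$ edges, so fewer than $|V|$ of the cycles closed during the interval
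remove one of those edges. Take any other such cycle $C$, with $\gamma'$ and
$g$ as above. Each edge of $C$ was played during the interval, at a time
when the remembered path was the part of $\gamma'C$ preceding that edge. A
$\le_{F_t}$-greatest element is also $\le_F$-greatest. Applying
\eqref{eq:mono} along $C$, we find that every element of $T(\gamma')$ is
$\le_F$ some element of
\[
T(\gamma'C)=T(\gamma')\,g^{-1}.
\]
Let $x$ be $\le_F$-greatest in $T(\gamma')$, and take $y\in T(\gamma')$ with
$x\le_Fyg^{-1}$. Then $y\le_Fyg^{-1}$, that is, $g^{-1}\in P(F)\cup K(F)$.
So $g\notin P(F)$, as required.

Lemma~\ref{lem:steer} now bounds $g_1\cdots g_t$, with
$M=(2|V|\cdot\|E\|)^{O(d^2)}$, and Proposition~\ref{pr:norm} bounds
$\ell(\gamma)$.
\end{proof}

\subsection{The One-Player Case}
The criterion used here, that only the commutative quotient matters once
useless edges are removed, is due to Shafrir~\cite{Shafrir} and to Bodart,
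Ciobanu, and Metcalfe~\cite{BCM} for graphs with one vertex; see~\cite{BD}
for rational subsemigroups. We derive the form that we need from the
Steering Lemma.

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Discard the unreachable vertices, and then repeat the following step. If no
cycle is left, reject. Otherwise, work in a strongly connected component
that has an edge. Fix a vertex $v$ in it and a shortest path $\gamma_u$ from
$v$ to each of its vertices~$u$. For an edge $e=(u,g,u')$, let
$h_e=\ell(\gamma_u)\,g\,\ell(\gamma_{u'})^{-1}$. The product of the $h_e$
along a cycle is conjugate to its label, and equals its label if the cycle
starts at~$v$. Along $\gamma_u$, the product is~$1$.

Let $\fh$ be generated by the matrices $\log h_e$, and give $e$ the
\emph{weight} $\log h_e$ modulo $\fl_2$. A rational basis of $\fh$ is found
in polynomial time, by bracketing a linearly independent set with the
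generators until its span is stable; the brackets have depth less than~$d$.
This also gives $\fl_2$ and the weights. For each edge, test by linear
programming whether some non-negative circulation of total weight zero is
positive on that edge. A neutral cycle has weight zero, so an edge that
fails the test lies on no neutral cycle, and we delete it. If all edges
pass, accept.

It remains to find a neutral cycle when we accept. If $\fh=0$, every cycle
is neutral. Otherwise, let $\varphi$ be a nonzero character. Summing the
circulations gives one of weight zero that is positive on all edges, so any
cycle occurs in some decomposition of it into cycles with positive
coefficients. Thus if $\varphi$ were non-negative on the weights of all
cycles, it would vanish on all of them. Comparing $\gamma_ue\gamma$ with
$\gamma_{u'}\gamma$, for a path $\gamma$ from $u'$ to $v$, would then give
$\varphi(h_e)=0$ for all $e$, and so $\varphi=0$. Hence $\varphi$ is
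negative on some cycle and, by repeating that cycle, on the label of some
cycle starting at~$v$.

The unit sphere of characters is compact, so there is a finite set $\Sigma$
of labels of cycles starting at $v$ such that each nonzero character is
negative on one of them. In the steering game $(\fh,\Sigma,0)$, answer each
flag by a letter on which its first character is negative. This is legal, so
by Lemma~\ref{lem:steer} two of the products $g_1\cdots g_t$ coincide. The
cycles between them form a neutral cycle.
\end{proof}

\section{Complexity Lower Bounds}\label{sec:lower}

\begin{theorem}\label{th:hard}
Let $G$ be a finitely generated subgroup of $\GL(d,\Z)$ that does not have
polynomial growth. Then $\Bnd(G)$ is $\coNP$-hard.
\end{theorem}

By the Tits alternative~\cite{Tits}, $G$ contains a free group of rank two
or is virtually solvable. In the second case it is virtually polycyclic, by
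a theorem of Mal'cev~\cite{Segal}. We treat the two cases separately. In
both, we start from a formula in conjunctive normal form over variables
$x_1,\dots,x_n$, with no empty or tautological clause, and build a game that
Player~1 wins if and only if the formula is unsatisfiable.

\subsection{Groups with Free Subgroups}\label{sub:free}
Let $a,b\in G$ freely generate a free group. Then the elements
$g_i=a^iba^{-i}$, for $1\le i\le n$, also freely generate a free group. The
game repeats the following round. Player~2 chooses bits
$\sigma_1,\dots,\sigma_n$ and plays $g_1^{\sigma_1}\cdots g_n^{\sigma_n}$.
Player~1 chooses a clause, then bits $\sigma'_n,\dots,\sigma'_1$ that
falsify it, and plays $g_n^{-\sigma'_n}\cdots g_1^{-\sigma'_1}$. The graph
has polynomial size, since the bits are chosen one at a time.

If the formula is unsatisfiable, she wins by taking $\sigma'=\sigma$.
Otherwise he always plays the same satisfying assignment $\sigma$. The
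homomorphism to $\Z$ that sends $g_i$ to $2\sigma_i-1$ maps the label of
each round to the Hamming distance between $\sigma$ and $\sigma'$. This is
positive, so he wins. The same proof works with a basis of $\Z^n$ in place
of the~$g_i$.

\subsection{Polycyclic Groups}
Now let $G$ be virtually polycyclic and not virtually nilpotent. Its abelian
subgroups have bounded rank, so we cannot give each variable its own
coordinate. Instead, we find two directions in which short words move
exponentially far, and encode an assignment in a slope.

\subsubsection{Two Distorted Directions.}
The following argument goes back to Wolf~\cite{Wolf}. The group $G$ has a
torsion-free subgroup $G_0$ of finite index whose commutator subgroup $N$ is
finitely generated and nilpotent~\cite{Segal}. Let $\alpha\colon N\to\Z^k$
be the projection onto $N/[N,N]$ modulo torsion. Conjugation makes $G_0$ act
on $\Z^k$ by commuting matrices in $\GL(k,\Z)$.

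Suppose that all their eigenvalues have modulus~$1$. By Kronecker's theorem,
they are then roots of unity. So $N$ and suitable powers of the generators
of $G_0$ generate a subgroup $G_1$ of finite index, which acts unipotently
on $\Z^k$ and trivially on the torsion subgroup of $N/[N,N]$. Then
$G_1/[N,N]$ is nilpotent. Hall's criterion~\cite{Hall} states that a group
$G_1$ with a normal subgroup $N$ is nilpotent whenever $N$ and $G_1/[N,N]$
are. This contradicts our assumption on~$G$.

Hence some $t\in G_0$ acts by a matrix $A$ that has an eigenvalue of modulus
other than~$1$; here $\alpha(tgt^{-1})=A\alpha(g)$. As $\det A=\pm1$, it has
eigenvalues both outside and inside the unit circle. Real or imaginary parts
of eigenvectors give linearly independent vectors $u_1,u_2\in\R^k$, with
algebraic entries, such that $A^{-i}u_1$ and $A^iu_2$ tend to zero
exponentially. All these data depend only on~$G$.

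\begin{claim}\label{cl:short}
Given $m\in\Z$ in binary and $j\in\{1,2\}$, one can compute in polynomial
time a word for some $g\in N$ with $\|\alpha(g)-mu_j\|_\infty\le1$.
\end{claim}
\begin{proof}
Let $j=1$; for $j=2$, replace $t$ by $t^{-1}$. Compute
$y_0,\dots,y_s\in\Z^k$ with $\|y_i-mA^{-i}u_1\|_\infty\le1$ and $y_s=0$,
where $s=O(\log(2+|m|))$. The vectors $y_i-Ay_{i+1}$ are bounded by a
constant, so they equal $\alpha(r_i)$ for elements $r_i$ of a fixed finite
subset of~$N$. Put $g_s=1$ and $g_i=r_i\,t\,g_{i+1}\,t^{-1}$. Then
$\alpha(g_i)=y_i$, and $g_0$ is as required.
\end{proof}

\subsubsection{A Planar Gadget.}
We define an acyclic game graph with weights in $\Z^2$. At its root,
Player~1 chooses a clause. Player~2 then moves to the vertex of one of the
literals in that clause. These edges have weight zero. The vertices $x_i$
belong to Player~2, and the vertices $\bar x_i$ to Player~1.
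\begin{itemize}
\item From $x_{i+1}$, edges of weight $(0,-2^{n-i})$ lead to $x_i$ and to
$\bar x_i$.
\item From $\bar x_{i+1}$, edges of weight $(0,2^{n-i})$ lead to $x_i$ and
to $\bar x_i$.
\item From $x_1$ and $\bar x_1$, edges of weights $(1,0)$ and $(-1,0)$
respectively lead to an exit.
\end{itemize}

\begin{claim}\label{cl:gadget}
Let $w$ denote the total weight of a path from the root to the exit. If the
formula is unsatisfiable, then for every $\theta\in\R^2$ Player~1 can force
$\ip\theta w\le0$. Otherwise, for some $\theta$ with
$\|\theta\|_\infty\le2^n$, Player~2 can force $\ip\theta w\ge1$.
\end{claim}
\begin{proof}
Let $f_1=\theta_1$ and $f_{i+1}=|f_i|-2^{n-i}\theta_2$. When he maximises
$\ip\theta w$ and she minimises it, induction shows that $x_i$ has value
$f_i$ and $\bar x_i$ has value $-f_i$. If the root has a positive value,
then every clause has a literal of positive value, so making $x_i$ true
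exactly when $f_i>0$ satisfies the formula.

Conversely, given a satisfying assignment, let $\theta_2=1$, $f_n=\pm1$, and
$f_i=\pm(f_{i+1}+2^{n-i})$ for $i<n$, with the sign $+$ exactly for the true
variables. By downward induction, each $f_i$ has the chosen sign and
$1\le|f_i|\le2^{n-i+1}-1$. With $\theta_1=f_1$, the root has value at
least~$1$.
\end{proof}

\subsubsection{The Reduction.}
Let $\Lambda=Cn2^n$ for a sufficiently large integer constant $C$. Each
nonzero weight $(w_1,w_2)$ in the gadget has one nonzero entry. Replace it
by the word given by Claim~\ref{cl:short} for $\Lambda(w_1u_1+w_2u_2)$.
After the exit, Player~1 makes $k(n+1)$ moves, in each of which she plays
$1$ or a fixed preimage under $\alpha$ of a signed unit vector. The play
then returns to the root.

The label $g$ of each round lies in $N$. A round uses at most $n$ edges of
nonzero weight, so
\[
\alpha(g)=\Lambda(w_1u_1+w_2u_2)+r+r',\qquad\|r\|_\infty\le n,
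\]
where $w$ is the total weight in the gadget and $r'$ comes from her final
moves. She can obtain any $r'\in\Z^k$ with $\|r'\|_\infty\le n+1$, and
always $\|r'\|_\infty\le k(n+1)$.

Suppose that the formula is satisfiable, and take $\theta$ from
Claim~\ref{cl:gadget}. There is a linear form $\chi$ on $\R^k$ of norm
$O(2^n)$ with $\chi(u_1)=\theta_1$ and $\chi(u_2)=\theta_2$. Player~2 can
force $\chi(\alpha(g))\ge\Lambda-O(n2^n)\ge1$ in every round, so he wins.

Suppose that it is unsatisfiable. Embed $N$ in a group of unitriangular
integer matrices, let $\fh$ be generated by $\log N$, and let $\Sigma$ be
the set of labels of rounds. Player~1 runs the strategy of
Lemma~\ref{lem:steer} for $(\fh,\Sigma,0)$. The first character $\varphi$ of
the announced flag is a nonzero homomorphism on $N$, so there it equals
$\chi\circ\alpha$ for a nonzero linear form $\chi$. She applies
Claim~\ref{cl:gadget} with $\theta=(\chi(u_1),\chi(u_2))$, and then chooses
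$r'$ with $\chi(r')=-(n+1)\|\chi\|_1$. This gives
$\varphi(g)\le-\|\chi\|_1<0$. The rounds are therefore legal, and she wins.
This completes the proof of Theorem~\ref{th:hard}.\qed

\subsection{A Metabelian Group}
An element of $\Z\wr\Z^2$ consists of finitely supported integer `lamps'
indexed by $\Z^2$ and the position of a head. Multiplication on the right
moves the head and changes lamps at given offsets from it.

\begin{proposition}\label{pr:undec}
The problem $\Bnd((\Z\wr\Z^2)\times\Z)$ is undecidable.
\end{proposition}
\begin{proof}
It is undecidable whether a given set of $m$ Wang tiles tiles the
plane~\cite{Berger}. Group the lamps into \emph{cells} of $m$ horizontally
consecutive lamps, one for each tile, and call the factor $\Z$ the
\emph{clock}. At her main vertex, Player~1 decrements the clock and does one
of the following before returning there.
\begin{itemize}
\item She \emph{moves} the head to an adjacent cell.
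\item She \emph{queries} the current cell, and Player~2 increments one of
its lamps.
\item She \emph{complains}: she decrements one lamp of the current cell and
one of an adjacent cell, for two tiles that do not match in these positions.
She then enters a vertex with a self-loop that increments the clock.
\end{itemize}

If a tiling exists, he answers according to it. Every complaint then
decrements a lamp that is never incremented, so a play with infinitely many
complaints is unbounded. In any other play the clock diverges. Hence he
wins.

If no tiling exists, then by compactness some finite square of cells around
the origin cannot be tiled. Confine her moves and complaints to this square,
and store the head position in the vertices. This gives a bounding game over
some $\Z^k$, in which a positional strategy of Player~2 assigns a tile to
each cell. Two adjacent tiles do not match. She obtains a neutral cycle by
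querying both cells, complaining, and walking back, with a suitable number
of increments of the clock. By Theorem~\ref{th:main}, she wins.
\end{proof}

\section{Concluding Remarks}

Corollary~\ref{cor:growth} and Theorem~\ref{th:hard} together identify the
groups of integer matrices over which bounding games are tractable.

\begin{corollary}
Assume $\PTIME\ne\NP$, and let $G$ be a finitely generated subgroup of
$\GL(d,\Z)$. Then $\Bnd(G)$ is in $\PTIME$ if and only if $G$ has polynomial
growth.
\end{corollary}

Two questions remain. First, our exponent $\kappa(d)$ is exponential. For
$\Z^d$, the exponents in~\cite{JLS,CJLS} are polynomial in $d$, and we do
not improve on them; we do not know whether a polynomial exponent is
possible for $\UT(d,\Z)$. Second, for polycyclic groups of exponential
growth we prove hardness but no upper bound. Their Identity Problem is
decidable~\cite{BD}, but by Proposition~\ref{pr:undec} this alone does not
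make the game decidable.

\appendix
\section{Linear Algebra}\label{app}

\begin{lemma}[Rounding Lemma]\label{lem:round}
Let $X$ be a finite set of integer vectors of Euclidean norm at most $B$
that spans a real space $U$ of dimension $r\ge1$. For every unit vector
$\psi\in U$, there is a nonzero $\varphi\in U$ such that, for all $x\in X$
with $\ip\varphi x\ne0$, the number $\ip\psi x$ has the same sign as
$\ip\varphi x$ and absolute value at least $1/(rB^{r-1})$.
\end{lemma}
\begin{proof}
Let $C$ be the set of $\varphi\in U$ such that, for every $x\in X$,
$\ip\varphi x$ is zero or has the sign of $\ip\psi x$. This is a polyhedral
cone that contains $\psi$, and it contains no line because $X$ spans~$U$. By
the theorems of Minkowski and Carath\'eodory, $\psi$ is a sum of at most $r$
vectors on extreme rays of $C$, and each extreme ray is orthogonal to $r-1$
linearly independent elements of $X$~\cite[Chapters~7 and~8]{Schrijver}. Let
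$\varphi$ be a summand of norm at least $1/r$, orthogonal to independent
$x_1,\dots,x_{r-1}\in X$.

Suppose that $\ip\varphi x\ne0$. Then $|\ip\varphi x|/\|\varphi\|$ is the
distance from $x$ to the span of $x_1,\dots,x_{r-1}$. This distance is the
ratio of the volumes of the parallelepipeds on $x_1,\dots,x_{r-1},x$ and on
$x_1,\dots,x_{r-1}$. The first volume is the square root of a positive
integer Gram determinant, and the second is at most $B^{r-1}$. Hence
$|\ip\varphi x|\ge1/(rB^{r-1})$. All the summands lie in $C$, so $\ip\psi x$
has the same sign as $\ip\varphi x$ and is at least as large in absolute
value.
\end{proof}

\end{document}
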